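\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\volh}{\mathrm{vol}_H}
\newcommand{\tO}{\widetilde O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}

\title{Sub-Riemannian Hausdorff volumes with almost nowhere differentiable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

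\begin{document}
\maketitle

\begin{abstract}
On an equiregular sub-Riemannian manifold the Hausdorff volume has a continuous density with respect to any smooth volume. We show that this density can fail to be differentiable almost everywhere, even for polynomial vector fields. More precisely, for every $\alpha>0$ we construct an equiregular polynomial structure whose density is $\alpha$-H\"older continuous at almost no point and has bounded variation on no open set. In general, therefore, the Hausdorff volume does not define a sub-Laplacian as a differential operator, not even outside a negligible singular set.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the regularity of the volume determined by a sub-Riemannian distance. Let $(M,\mathcal D,g)$ be an equiregular sub-Riemannian manifold of Hausdorff dimension $Q$. Following Ghezzi and Jean \cite{GJ}, we call Hausdorff volume the spherical Hausdorff measure $\volh=\mathcal S^Q$. If $\mu$ is a smooth volume, then
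\begin{equation}\label{dens}
\frac{d\volh}{d\mu}(p)=\frac{2^Q}{\hat\mu^p(\widehat B_p)},
\end{equation}
where $\widehat B_p$ is the unit ball of the nilpotent approximation at $p$ and $\hat\mu^p$ is the Haar measure induced by $\mu$. The right-hand side is continuous in $p$; see \cite{ABB} and \cite[Theorem~3.1]{GJ}.

A principal reason for studying intrinsic volumes is to define an intrinsic sub-Laplacian, and this requires one derivative of the density. After Montgomery asked how $\volh$ compares with Popp's measure \cite{Mo}, Agrachev, Barilari and Boscain raised the problem of the regularity of \eqref{dens}; see \cite[Question Q3]{ABB}. They proved that the density is smooth up to dimension four, and that in corank one it is $C^3$ but in general not $C^5$. For generic structures of step two and corank two it is $C^1$ \cite{BBG,BG}. Ghezzi and Jean showed that it blows up at singular points of the distribution \cite{GJ}, and they collected further questions in \cite{GJ2}. In all these results regularity is lost on a thin set. One could thus hope that, at least for analytic structures, the density is differentiable away from a negligible set. We prove that this is false.

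\begin{theorem}\label{main}
For every $\alpha\in(0,1)$ there is an equiregular sub-Riemannian structure on some $\R^D$, with an orthonormal frame of polynomial vector fields, having the following property. The density of $\volh$ with respect to Lebesgue measure is a function $\varrho(\tau)$ of the first coordinate, and
$$
\limsup_{\tau\to\tau_0}\frac{|\varrho(\tau)-\varrho(\tau_0)|}{|\tau-\tau_0|^\alpha}=+\infty\qquad\text{for almost every }\tau_0\in\R.
$$
Moreover, there is a horizontal polynomial vector field $X$ with $X\tau=1$.
\end{theorem}

Thus the horizontal gradient of the density exists almost nowhere, and $\varrho$ has bounded variation on no interval. If $\phi$ is smooth, the distribution $\mathrm{div}(\varrho\nabla\phi)$ is not a measure on any open set where $X\phi\neq0$. On the other hand, in step $s$ the density is always locally $1/s$-H\"older (Remark~\ref{holder}), so the structure has to depend on $\alpha$. The step and the dimension of our examples are very large and we do not estimate them. We do not treat the non spherical Hausdorff measure.

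Let us describe the argument. By \eqref{dens} we have to study the volume $V$ of the unit ball in a family of Carnot groups $G_\tau$. We can describe only a very small part of this ball, and oscillations produced there might be cancelled by the rest. To exclude this we introduce a second parameter $\sigma$, which changes only the metric. For soft reasons $V(\tau,\cdot)$ is semiconvex, so it cannot have many corners of a given size. We arrange that an extremely small change of $\tau$ creates an approximate corner near \emph{any prescribed} $\sigma$. Hence $V$ cannot depend regularly on $\tau$.

The corners come from exponentially many almost minimizing curves, indexed by a discrete code. Up to a very small error the code determines the last coordinate of the endpoint, and $\tau$ decides which codes are isolated by this coordinate. For each code there is a value of $\sigma$ at which a whole family of curves are nearly tied. All but a bounded number of the other coordinates are adjusted, at almost no cost, by auxiliary factors that we call switches.

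Several ingredients have classical origins. The calibration in Section~\ref{network} is a version of Ma\~n\'e's Lagrangian \cite{Ma}, and the confinement estimate is in the spirit of \cite{LS}. Switches use the geodesics of jet spaces (see \cite{BM}) and the exponentially weak interaction of transition layers, familiar from \cite{CP}. Producing many critical values from binary choices goes back to Kupka \cite{Ku}; for the recent failure of the Sard property in smooth sub-Riemannian geometry see \cite{LRT}. The relevance of abnormal curves to the volume of nilpotent balls was pointed out in \cite{BLD}.

The paper is organized as follows. In Section~\ref{defs} we fix notation and reduce Theorem~\ref{main} to a statement on corners, Theorem~\ref{family}. Section~\ref{base} provides the almost minimizing curves, and Section~\ref{groups} constructs the groups $G_\tau$. Theorem~\ref{family} is proved in Section~\ref{corners}. The appendix contains the confinement estimate and the construction of switches.

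\section{Definitions and reduction}\label{defs}

\subsection{Carnot groups}

A Carnot group is a simply connected nilpotent Lie group whose Lie algebra is graded and generated by its first layer, which carries a Euclidean norm. Horizontal curves start at the identity. If such a curve is defined on $[0,T]$ and has velocity $u$, its \emph{cost} is $T\int_0^T|u|^2dt$. The least cost $f(g)$ of a curve ending at $g$ is the squared distance from the identity to $g$. The \emph{excess} of a curve is its cost minus the value of $f$ at its endpoint. In a product of Carnot groups, costs and excesses add up. If $V$ is the volume of the unit ball, homogeneity gives
\begin{equation}\label{gauss}
\int e^{-f/R^2}=\Gamma(1+Q/2)\,R^Q\,V\qquad(R>0).
\end{equation}

\begin{remark}\label{holder}
On an equiregular manifold of step $s$, use an adapted frame to write the nilpotent approximations in exponential coordinates. The endpoints of a control of length at most one in the groups at $p$ and at $p'$ differ by $O(|p-p'|)$. By the Ball-Box Theorem, $\widehat B_{p'}$ lies in the nilpotent ball at $p$ of radius $1+O(|p-p'|^{1/s})$. So \eqref{dens} is locally $1/s$-H\"older.
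\end{remark}

Throughout, $n$ is an integer tending to infinity, and
$$\eps=2^{-n},\qquad \delta=\eps^{1/40}.$$
The letters $c,C$ denote positive constants independent of $n$. We write $A=\tO(B)$ if $|A|\le n^CB$ for large $n$. The norm of a polynomial map or vector field is the norm of its coefficients.

\subsection{A family of groups with moving corners}

For a function of $\sigma$, set $\nabla^2_\lambda V(\sigma)=V(\sigma+\lambda)+V(\sigma-\lambda)-2V(\sigma)$.

\begin{theorem}\label{family}
There are absolute constants $K_1,K_2$ such that, for every integer $N>K_2$, there exist
\begin{itemize}
\item Carnot algebras $\fg_\tau$, $\tau\in\R$, on a fixed graded space $\R X\oplus\mathfrak i$, where $X$ lies in the first layer, $\mathfrak i$ is an ideal whose bracket does not depend on $\tau$, and $\mathrm{ad}\,X$ is affine in $\tau$;
\item Euclidean norms $|u|_\sigma^2=|u'|^2+(u_0+\sigma a(u'))^2$, $\sigma\in\R$, on the first layer, where $u=(u_0,u')$ are linear coordinates and $a$ is a linear form;
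\end{itemize}
for which the Lebesgue measure $V(\tau,\sigma)$ of the unit ball has the following property. Let $\tau_0\in\R$, let $n$ be large and let $\lambda=\eps^{K_1}$. Then for every $\sigma\in[0,1]$ there is $\tau$ such that
$$
|\tau-\tau_0|\le\eps^{N-K_2}\qquad\text{and}\qquad \nabla^2_\lambda V(\tau,\sigma)\ge\lambda^2/\eps .
$$
\end{theorem}

Before deducing Theorem~\ref{main}, we record the semiconvexity mentioned above. Let $f_\sigma$ be the function $f$ for the norm $|\cdot|_\sigma$, with $(\tau,\sigma)$ in a bounded set. Since $\nabla_\lambda^2|u|_\sigma^2=2\lambda^2a(u')^2$, we have
\begin{equation}\label{Delta}
\Delta:=(1+C\lambda^2)f_\sigma-\tfrac12(f_{\sigma+\lambda}+f_{\sigma-\lambda})\ge0 .
\end{equation}
By convexity of the exponential and \eqref{gauss}, for every $R>0$,
\begin{equation}\label{semi}
\nabla^2_\lambda V(\tau,\sigma)\ge-C\lambda^2+cR^{-Q-2}\int_{\{f_\sigma\le R^2\}}\Delta .
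\end{equation}
Comparing the norms shows that $V$ is locally Lipschitz in $\sigma$. It is continuous in $\tau$, as in Remark~\ref{holder}.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $N$ with $\alpha(N-K_2)>2K_1$ and fix $\tau_0$. Let $E_n$ be the set of $\sigma\in[0,1]$ such that $|V(\tau,\sigma)-V(\tau_0,\sigma)|\le\lambda^2$ whenever $|\tau-\tau_0|\le\eps^{N-K_2}$. If $\sigma$ and $\sigma\pm\lambda$ lie in $E_n$, Theorem~\ref{family} gives $\nabla^2_\lambda V(\tau_0,\sigma)\ge\lambda^2/(2\eps)$. The function $\nabla^2_\lambda V(\tau_0,\cdot)+C\lambda^2$ is nonnegative by \eqref{semi}. Its integral over $[0,1]$ is $O(\lambda^2)$ by the Lipschitz bound. So these $\sigma$ form a set of measure $O(\eps)$.

Let $E=\bigcap_{n\ge n'}E_n$ for some $n'$. The measure of $E\cap(E+\lambda)\cap(E-\lambda)$ tends to that of $E$, hence $E$ is negligible. Thus almost every $\sigma$ lies outside infinitely many $E_n$. By Fubini's theorem we can fix $\sigma$ such that $V(\cdot,\sigma)$ has the property stated for $\varrho$.

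It remains to realize the $\fg_\tau$ as nilpotent approximations. Let $I=\exp\mathfrak i$ and $M=\R\times I$, with first coordinate $\tau$. The derivation $\mathrm{ad}\,X$ of $\mathfrak i$ defines a vector field $X_\tau$ on $I$, linear in exponential coordinates, whose bracket with a left-invariant field $Y$ is the left-invariant field $[X,Y]_{\fg_\tau}$. Then $\partial_\tau+X_\tau$ and a graded basis of $\mathfrak i$ form a polynomial frame on $M$ with constant determinant. Its structure functions at a point are the structure constants of $\fg_\tau$. Hence its first layer, with the norm $|\cdot|_\sigma$, is an equiregular structure with nilpotent approximations $\fg_\tau$. By \eqref{dens}, $\varrho$ is a constant multiple of $1/V(\cdot,\sigma)$.
\end{proof}

Here are the parameters used in the proof of Theorem~\ref{family}. Let $G_1$ be the free Carnot group of rank $62$ and step $5$, and let $Q_1$ be its Hausdorff dimension. Set
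\begin{equation}\label{param}
K=Q_1+43,\quad N_0=2K+7,\quad K_1=2N_0+K+3,\quad K_2=54N_0+14,\quad N_1=N+2N_0+1 .
\end{equation}
Fix an even integer $k>40(N_1+K_1+1)$, so that $\delta^k\le\lambda\eps^{N_1+1}$.

\section{Almost minimizing curves}\label{base}

\subsection{A network of heteroclinic arcs}\label{network}

Fix $\vartheta$ with $\cos\pi\vartheta=1/4$ and let $x_*=(0,0,1)$. From now on $X$ denotes a point
$$X=(b,c,x^0,\dots,x^6,\xi^0,\dots,\xi^6)\in\R^4\times\R^4\times(\R^3)^7\times\mathbb C^7=\R^{43}.$$
The superscript $\nu\in\{0,\dots,6\}$ is omitted in formulas that hold for each of its values. Let $A(X)$ be the vector field
$$
\dot b_i=b_ic_i,\quad \dot c_i=-b_i^2,\qquad \dot x=(x_1x_3,\,-x_2x_3,\,x_2^2-x_1^2),\qquad\dot\xi=\mathrm i\vartheta x_1\xi .
$$
Let $W\subset\R^{43}$ be defined by the equations
\begin{equation}\label{W}
\begin{gathered}
b_i^2+c_i^2=|x|^2=|\xi|^2=1,\qquad x_1x_2=0,\qquad (1+c_i)(1-c_{i+1})=0\quad(i\le3),\\
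(1+c_1)(x-x_*,\,\xi-1)=0,\qquad(1-c_2)(x-x_*,\,\xi-1)=0 .
\end{gathered}
\end{equation}
We use the following heteroclinic orbits of $A$, on which $0\le\theta\le\pi$ and $\dot\theta=\sin\theta$. \emph{Arc $i$} is $(b_i,c_i)=(\sin\theta,\cos\theta)$. A \emph{turn} of a pair $(x,\xi)$, with signs $\iota,\iota'\in\{\pm1\}$, consists of two arcs. The first is $x=(\iota\sin\theta,0,\cos\theta)$, $\xi=e^{\mathrm i\iota\vartheta\theta}\xi_0$. The second is $x=(0,-\iota'\sin\theta,-\cos\theta)$, with $\xi$ constant.

Set $n_0=Nn-1$ and $n_1=\dots=n_6=N_0n-1$. A \emph{route} is a path in $W$ starting at $b=0$, $c_i=1$, $x=x_*$, $\xi=1$, of the following form. It runs through arc $1$. Then each pair $(x^\nu,\xi^\nu)$ in succession makes $2n_\nu+8$ turns, whose signs $\iota$ add up to zero. Finally it runs through arcs $2,3,4$.

The \emph{level} $j$ of a turn is the sum of the signs $\iota$ of its pair up to and including that turn. The \emph{code} $\bar m\in\R^7$ of a route is
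\begin{equation}\label{code}
\bar m^\nu=\sum_{\text{turns of }(x^\nu,\xi^\nu)}\iota'\cos(j\pi\vartheta).
\end{equation}

\begin{lemma}\label{codes}
We have $\cos(j\pi\vartheta)\in2^{-|j|-1}\Z$. If each $\bar m^\nu$ is an odd multiple of $2^{-n_\nu-1}$ lying in $[-1,1]$, then $\bar m$ is the code of a route.
\end{lemma}

\begin{proof}
The numbers $u_j=2\cos(j\pi\vartheta)$ satisfy $u_{j+1}=u_j/2-u_{j-1}$. So $2^ju_j$ is an odd integer for $j\ge1$.

Take the levels $1,2,\dots,n_\nu,n_\nu-1,\dots,0$, followed four times by $1,0$. For a suitable sign, the remainder $\bar m^\nu\mp u_{n_\nu}/2$ lies in $2^{1-n_\nu}\Z\cap[-2,2]$. For $j=n_\nu-1,\dots,1$, two turns of level $j$ contribute $0$ or $\pm u_j$, and we choose this contribution so as to bring the remainder into $2^{1-j}\Z\cap[-2,2]$. An integer in $[-2,2]$ is left. It is produced by the four remaining turns of level $1$, which can contribute $0$ or $\pm1$, and the five turns of level $0$.
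\end{proof}

Let $A'(X)\in\R^{18}$ have components $c_i$, $\vartheta x_2^\nu$ and $\sqrt{1+\vartheta^2}\,x_3^\nu$. Modulo the ideal generated by \eqref{W},
\begin{equation}\label{unit}
|A|^2+|A'|^2=C_0:=4+7(1+\vartheta^2).
\end{equation}
Denote the first-layer coordinates of $G_1$ by $(X,X',y)\in\R^{43}\times\R^{18}\times\R$, where $X$ is translated so that the identity corresponds to the initial point of the routes. Since $G_1$ is free, the integral along a horizontal curve of a one-form in $(X,X',y)$ with coefficients of degree at most $4$ is a polynomial function of the endpoint.

We lift a route to $G_1$ as follows. Each arc is traversed in time $2n+2$: we use the solution of $\dot\theta=\sin\theta$ for time $n$ on either side of $\theta=\pi/2$, and join it linearly to $0$ and to $\pi$ in unit time. Let $T/2=O(n^2)$ be the total duration. The curve $X$ rests during $[0,T/2]$ and follows the route during $[T/2,T]$, while $\dot X'=A'(X)$ and $\dot y=T^2$ throughout.

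Let $\Omega_1$ be the set of points of $G_1$ at distance at most $\eps$ from the endpoint of a lifted route. A \emph{reference curve} is a lifted route followed by a path of speed at most $1$ and duration $\eps$, with time rescaled linearly to $[0,T]$. A horizontal curve on $[0,T]$ is \emph{admissible} if it ends in $\Omega_1$ and has excess at most $\eps^{1/2}$.

\begin{proposition}\label{calib}
Reference curves have excess $\tO(\eps)$. Along an admissible curve $X$ is bounded, the equations \eqref{W} hold up to $\delta^4$, and $\int_0^T(|\dot X-A(X)|+|\dot y-T^2|)\,dt\le\delta^4$.
\end{proposition}

\begin{proof}
Let $\Psi$ be the sum of the squares of the real polynomials defining $W$. It has degree $4$, and $\Psi\ge c|X|^4$ at infinity. Set
$$S=|A|^2+|A'|^2-C_0+2\Psi,\qquad B=\big(A,\;A',\;T^2-S/(2T^2)\big).$$
By \eqref{unit}, $S^2\le C\Psi$ on bounded sets. On such a set, for large $n$,
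$$|B|^2=T^4+C_0-2\Psi+S^2/(4T^4)\le T^4+C_0-\Psi .$$
Hence a curve with velocity $u$ along which $X$ is bounded satisfies
\begin{equation}\label{cal}
\int|u|^2\ge2\int B\cdot u-(T^4+C_0)T+\int\big(|u-B|^2+\Psi\big).
\end{equation}
For a lifted route equality holds, and $u-B=O(e^{-n})$. Let $\mathcal E$ be its cost. The associated reference curves have cost at most $\mathcal E+\tO(\eps)$.

Consider a curve of cost at most $\mathcal E+1$ that ends within $\eps$ of the endpoint of this route. Its length is at most $T^3+O(1/T)$, while $y(T)=T^3+O(\eps)$ and $\int\Psi\,dy=\tO(\eps)$. By Lemma~\ref{confine}, $X$ is bounded. The integral $\int B\cdot u$ differs from that of the route by $\tO(\eps)$. So by \eqref{cal} the cost is at least $\mathcal E-\tO(\eps)+T\int(|u-B|^2+\Psi)$.

This proves the first assertion, and shows that $\int(|u-B|^2+\Psi)=\tO(\eps^{1/2})$ for admissible curves. Then $\int|u-B|=\tO(\eps^{1/4})$, so $\Psi$ varies by at most $C|t-t'|+\tO(\eps^{1/4})$ between times $t$ and $t'$. It follows that $\sup\Psi=\tO(\eps^{1/4})$. We conclude since $\delta^4=\eps^{1/10}$.
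\end{proof}

\begin{lemma}\label{shape}
Every admissible curve has the following properties.
\begin{itemize}
\item[(i)] $[0,T]$ splits into consecutive intervals $J_1,J_0,J_2,J_3,J_4$ such that, for $1\le i\le4$, $(b_i,c_i)$ is within $O(\delta)$ of $(0,1)$ before $J_i$ and of $(0,-1)$ after $J_i$. Outside $J_0$ we have $(x,\xi)=(x_*,1)+O(\delta^2)$.
\item[(ii)] There are times $t_i^*$ such that $(b_i,c_i)(t)=(\sech(t-t_i^*),-\tanh(t-t_i^*))+O(\delta)$. Moreover $\int_0^{T/2}|\dot X|=\tO(\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $c_i$ goes from $1$ to $-1+O(\eps)$ and is nonincreasing up to $\delta^4$. Let $t_i<t_i'$ be the first times at which it equals $1-\delta^2$ and $-1+\delta^2$. Then $1+c_i\ge\delta^2$ before $t_i'$, and $1-c_i\ge\delta^2/2$ after $t_i$. Since \eqref{W} holds up to $\delta^4$, we have $t_i'\le t_{i+1}$, and (i) holds with the division points $t_1',t_2,t_2',t_3'$.

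Let $t_i^*$ be a zero of $c_i$. We have $\dot c_i=c_i^2-1$ up to an error of integral $\tO(\delta^4)$. The solution of the exact equation that vanishes at $t_i^*$ is stable in both time directions. So Gronwall's lemma gives $c_i=-\tanh(t-t_i^*)+\tO(\delta^4)$, which also determines $|b_i|$.

The integrals $\int b_i\,dc_i$ and $\int c_1\,dy$ agree with those of a lifted route up to $\tO(\eps)$. The first gives the sign of $b_i$. The second gives $t_1^*=T/2+n+O(1)$. Thus $A(X)=O(\delta)$ on $[0,T/2]$, which proves the last claim.
\end{proof}

\subsection{Switches}

A \emph{switch} is a copy of the filiform Carnot group $\sS=\R^6$, with coordinates $(a,y_0,\dots,y_4)$ and orthonormal frame $\partial_a$, $\sum_ja^j\partial_{y_j}$. For an open set of endpoints in $\sS$, the coordinate $a$ can be made to jump at a time of our choice, at almost no cost.

\begin{proposition}\label{switch}
For every small $\kappa>0$ there is a ball $\Omega\subset\sS$ of radius $\kappa$, at distance $O(\kappa^{-2})$ from the identity and contained in $\{|a|\le\kappa\}$, with the following property. Every point of $\Omega$ is the common endpoint of a family of horizontal curves $[0,1]\to\sS$, indexed by $t\in[\frac12,1]$, whose velocities depend continuously on $t$ in $L^1$. These curves have excess at most $\exp(-\kappa^{-1/3})$ and satisfy
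$$\int|da|\le C,\qquad\|a-1-\mathbf 1_{[t-1/2,\,t]}\|_{L^2}\le C\kappa^{1/4}.$$
\end{proposition}

The proof is given in the appendix.

\section{Construction of the Carnot groups}\label{groups}

The group $G_\tau$ will record the endpoint of a curve in a product of simpler groups, together with the flow of a polynomial control system driven by that curve.

\subsection{The control system}

The state variables are
$$
w=(b_1,c_2,b_3,b_4,(x^\nu,\xi^\nu)_\nu,q,r)\in\R^{41},\qquad\eta\in\R^{41},\qquad\zeta\in\R^7,\qquad m\in\R^7,\qquad z\in\R .
$$
The components of $w$ have weight one. The other variables are called \emph{vertical}. Their weights are chosen in the order $\eta,\zeta,m,z$, each large enough in terms of $k$ and the previous ones. The weight of $z$ is denoted by $s$. Unless $r$ appears explicitly, formulas are written at $r=1$, and are understood to be made homogeneous by powers of $r$.

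Let $p_e$ be the Taylor polynomial of degree $k$ of $t^e$ at $t=1$, and let $I=\int_0^\pi\sin^k\theta\,d\theta$. For each pair $(x,\xi)$ and for $i=1,2$, define
\begin{gather*}
\varpi_i=I^{-1}x_i^k\,p_{-k/2-1}(x_i^2+x_3^2)\,(x_3dx_i-x_idx_3),\\
\psi=\pi\vartheta\,\varpi_1-p_{-1}(|\xi|^2)\,\mathrm{Im}(\bar\xi\, d\xi),\qquad
\psi'=p_{-1/2}(|\xi|^2)\,\mathrm{Re}\Big(\xi\sum_{l\le k}\frac{(\mathrm i\zeta)^l}{l!}\Big)\,\varpi_2 .
\end{gather*}
With $\theta_i=\arg(x_3+\mathrm ix_i)$, the following identities hold up to terms vanishing to order $k$ on the indicated sets:
\begin{equation}\label{forms}
\begin{aligned}
\varpi_i&=I^{-1}\sin^k\theta_i\,d\theta_i&&\text{on }\{x_i^2+x_3^2=1\},\\
\psi&=\pi\vartheta\,\varpi_1-d\arg\xi&&\text{on }\{|\xi|=1\},\\
\psi'&=\cos(\zeta+\arg\xi)\,\varpi_2&&\text{on }\{|\xi|=1,\ \zeta=0\}.
\end{aligned}
\end{equation}
Let $\Theta$ be the sum of $\zeta$ and the Taylor polynomial of degree $k$ of $\arg\xi$ at $\xi=1$. Let $\chi(c_2)$ be the multiple of $(1-c_2^2)^k$ with $\int_1^{-1}\chi=1$. With $\gamma_\nu=2^{\nu/7}$, set
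$$
F_\tau(m)=m^0+\tau\Big(\sum_{\nu=1}^6\gamma_\nu m^\nu+\gamma_7\sum_{\nu=1}^6(m^\nu)^2\Big),\qquad L(m)=\sum_{\nu=1}^5m^\nu\,(m^6)^{\nu-1}.
$$
Finally let $I_j(b)=\int_0^\pi(b+\sin\theta)^j\sin\theta\,d\theta$ and $\beta_j=I_{j+1}(0)/I_j(0)$. Fix a large integer $d\ge k$ and set
$$
\ell(w)=\big(b_1,\ b_4,\ c_2+r,\ (x^\nu-rx_*,\ \xi^\nu-r)_\nu,\ q,\ b_3-\beta_dr,\ b_3(b_3-\beta_{d+1}r)\big)\in\R^{41}.
$$
The weight of $\eta_l$ is $d+1+\deg\ell_l$.

A horizontal curve in $G_1$ drives the following system. The variables $q,r$ are constant, the other components of $w$ have the same increments as the corresponding components of $X$, and
\begin{equation}\label{system}
d\eta=b_3^d\,\ell(w)\,dc_3,\qquad d\zeta=\psi,\qquad dm=\psi',\qquad dz=\chi(c_2)F_\tau(m)\,dc_2 .
\end{equation}
This assigns to each first-layer coordinate $u$ of $G_1$ a polynomial vector field $D_u$ of degree $-1$, possibly zero. Only $D_{c_2}$ depends on $\tau$.

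Let $v_*$ be the state with $b_i=q=0$, $c_2=r=1$, $x=x_*$, $\xi=1$ and all vertical variables zero, and let $w_*$ be its $w$-component. Let $H(w)$ be the increment of $\eta$ along a route, as a function of the initial value of $w$. It is the same for all routes. The role of $\eta$ is to single out an initial state.

\begin{lemma}\label{sensor}
$H(w_*)=0$ and $dH(w_*)$ is invertible. The components of $\Theta,m,\eta,H$, together with $b_3^k$, generate the ideal of polynomials vanishing at $v_*$.
\end{lemma}

\begin{proof}
The first $39$ components of $-H$ are $I_d(b_3)$ times those of $\ell$, with $c_2$ replaced by $c_2-2$. The last two are $I_{j+1}(b_3)-\beta_jrI_j(b_3)$ for $j=d,d+1$. So $v_*$ is the only complex common zero of the listed polynomials, and it suffices to prove invertibility.

With $e_j=I_j'(0)/I_j(0)=jI_{j-1}(0)/I_j(0)$, invertibility amounts to $e_d+e_{d+2}\ne2e_{d+1}$. This holds because $e_j$ is a positive rational multiple of $\pi$ for even $j$, and of $1/\pi$ for odd $j$.
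\end{proof}

\subsection{Flat vector fields}

We attach to each interval $J_i$ a subset $\Gamma_i$ of $\{r=1,\,q=0\}$, a submanifold $\Sigma_i\supset\Gamma_i$ of $\{r=1\}$, and a set of \emph{free} vertical variables. Their equations are as follows.
$$
\begin{array}{c|l|l|l}
i&\Gamma_i\subset\Sigma_i&\Sigma_i&\text{free}\\\hline
1&b_3=b_4=0,\ c_2=1,\ x=x_*,\ \xi=1&\Theta=m=\eta=0&\text{none}\\
0&b_1=b_3=b_4=0,\ c_2=1,\ |x|=|\xi|=1,\ (*)&\text{none}&\text{none}\\
2&b_1=b_3=b_4=0,\ x=x_*,\ \xi=1&\text{none}&\text{none}\\
3&b_1=b_4=0,\ c_2=-1,\ x=x_*,\ \xi=1&\text{none}&\eta\\
4&b_1=b_3=0,\ c_2=-1,\ x=x_*,\ \xi=1&\eta=0&\zeta,\ m
\end{array}
$$
Here $(*)$ means that, for each $\nu$, either $x_2^\nu=0$ or $x_1^\nu=\zeta^\nu=0$. A homogeneous polynomial has \emph{order $l$ on $\Gamma_i$} if its restriction to $\Sigma_i$ vanishes to order at least $l$ at all points of $\Gamma_i$. For $l\le0$ this is no condition.

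Set $R_\eta=R_\zeta=\R[w]$, $R_m=\R[w,\zeta]$ and $R_z=\R[w,\eta,\zeta,m]$. For $l\ge1$, let $\fv_l$ be the space of fields $\sum_\omega p_\omega\partial_\omega$ of degree $-l$, where $\omega$ runs over the vertical variables, such that $p_\omega\in R_\omega$ has order $k+1-l$ on every $\Gamma_i$ where $\omega$ is not free. We call these fields \emph{flat}. Note that $D_{c_3}\in\fv_1$. Let $\fz$ be the subspace of $\bigoplus_{l\ge2}\fv_l$ formed by the fields along $\partial_z$.

We also need two fields of degree $-1$ that are not flat:
$$U=q^{N_1}b_3^kL(m)\,\partial_z,\qquad U'=q^{N_1}b_3^k\,\partial_z .$$
Letting derivatives act on coefficients, define
$$
\fk=\bigoplus_{l\ge2}\fv_l+\spn_{l\ge1}\{\partial_{b_3}^lU,\ \partial_{b_3}^lU'\},\qquad\fz_\sigma=\fz+\spn_{l\ge1}\{\partial_{b_3}^l(U-\sigma U')\},
$$
and $\fl=\spn\{D_u,U,U'\}+\fv_1+\fk$.

\begin{lemma}\label{closed}
We have $[\fl,\fl]\subset\fk$ and $[\fl,\fv_l]\subset\bigoplus_{l'>l}\fv_{l'}$. The bracket of an element of $\fl$ with an element of $\fz_\sigma$, with $U-\sigma U'$, or with a field of $\fv_1$ along $\partial_z$, lies in $\fz_\sigma$.
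\end{lemma}

\begin{proof}
Let $Y\in\fv_l$ and $Y'\in\fv_{l'}$, and consider a term $p_\omega\partial_\omega p'$ of $[Y,Y']$ on a set $\Gamma_i$ where $p'$ is constrained. If $\omega$ is not free, $p_\omega$ has order $k+1-l$. If $\omega$ is free, $\partial_\omega$ is tangent to $\Gamma_i$ and $\Sigma_i$, so it preserves orders. Hence $[Y,Y']\in\fv_{l+l'}$.

Next, $D_u$ lowers orders up to $k$ by at most one. Indeed, it maps the equations of $\Sigma_i$ to polynomials of order $k$ on $\Gamma_i$; for $\Theta$ this follows from \eqref{forms}. The other terms of $[D_u,Y]$ contain $p_\zeta\partial_\zeta\psi'\,\partial_m$ or $\chi\,p_m\partial_mF_\tau\,\partial_z$. They have the required order, since $m$ is free on $\Gamma_4$ and $\chi$ has order $k$ there. So $[D_u,\fv_l]\subset\fv_{l+1}$.

For two coordinates $u,u'$ of a pair $(x,\xi)$, the components of $[D_u,D_{u'}]$ are values of $d\psi$ and of $d\psi'$, the latter computed with $d\zeta=\psi$. They have order $k-1$ on every $\Gamma_i$, by \eqref{forms} and because $x_i^k$ divides $\varpi_i$. Also, $[D_u,D_{c_2}]$ contains the factor $\chi\psi'$, which has order $k$ on every $\Gamma_i$. So $[D_u,D_{u'}]\in\fv_2$ in all cases.

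Finally, consider $\partial_{b_3}^lU$ with $l\ge0$. Apart from differentiation in $b_3$, its brackets come only from the $m$-component of the other field. They are flat: on $\Gamma_3$ because of that component, and elsewhere because of the factor $b_3^{k-l}$. The same holds for $U'$.
\end{proof}

In particular $\fl$ is nilpotent, and its flows form a group $\exp\fl$ of polynomial maps. Each of these adds to every variable a polynomial of lower degree.

Choose a basis of $\fv_1$ made of fields with a single component. Let $\cB$ be the following set of pairs $(Y,i)$: the basis fields with $i=1$ and $i=4$; the basis fields along $\eta$ with $i=3$; and $(U,3)$, $(U',3)$. A pair is \emph{large} if $Y$ is along $\partial_z$ and $Y\ne U'$, and \emph{small} otherwise. Set $Y_\sigma=U-\sigma U'$ if $Y=U$, and $Y_\sigma=Y$ otherwise.

\begin{lemma}\label{span}
Let $\Phi_1=\mathrm{id}$, and let $\Phi_3,\Phi_4\in\exp\fl$ have norm $\tO(1)$ and satisfy $\eta\circ\Phi_4=\eta+H$. Consider the fields $\Phi_i^*\partial_{b_i}^lY_\sigma$ with $(Y,i)\in\cB$ and $l\ge1$, omitting $l=k$ when $Y=U$.

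Those from small pairs span $\fk/\fz_\sigma$, and those from large pairs span $\fz_\sigma/\R\partial_z$. In both cases unit vectors are combinations with coefficients $\tO(1)$. This remains true if $\eta\circ\Phi_4-\eta-H$ is nonzero but at most a sufficiently large negative power of $n$.
\end{lemma}

\begin{proof}
We treat the vertical variables $\omega$ in the order $\eta,\zeta,m,z$, working modulo components along later variables. Then $\Phi_i^*$ acts on $p\,\partial_\omega$ by $p\mapsto p\circ\Phi_i$, which preserves the leading homogeneous part of $p$.

The order conditions are invariant under scaling $b_i$, so $\fv_1$ is graded by the degree in $b_i$. Hence, if $b_i^lp\,\partial_\omega\in\fv_1$, then $p\,\partial_\omega=\partial_{b_i}^lY$ for some $Y\in\fv_1$ along $\partial_\omega$. When $l\ge1$ and the index $i$ is allowed in $\cB$, we therefore \emph{obtain} $p\circ\Phi_i$ in the span.

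\emph{High degrees.} Let $\cU_1$ consist of the components of $b_3$, $b_4$, $c_2-r$, $x-rx_*$, $\xi-r$, $q$, $\eta$, $\zeta$, $m$ that belong to $R_\omega$. Let $\cU_4=\{b_1,c_2+r\}$. The elements of $\cU_i$ vanish on $\Gamma_i$, and $\cU_1\cup\cU_4$ spans all the variables of $R_\omega$.

For each $l$, the homogeneous $p\in R_\omega$ of order $k-l$ wherever $\omega$ is not free span a finitely generated ideal. Only finitely many different ideals occur. So there is $d_\omega$, independent of the weight of $\omega$, such that every such $p$ of degree at least $d_\omega$ can be written as $\sum u^kp_u$, with $u\in\cU_1\cup\cU_4$ and with $p_u$ homogeneous and in the same ideal.

If $p\,\partial_\omega\in\fv_{l+1}$ and $u\in\cU_i$, then $b_i^lu^kp_u\partial_\omega\in\fv_1$. Indeed, $u^k$ has order $k$ on $\Gamma_i$, and $b_i$ vanishes on all the other sets $\Gamma$. Thus we obtain $p$ modulo terms of lower degree.

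\emph{Low degrees, $\omega\ne z$.} Let $\deg p<d_\omega$. Take $i=3$ if $\omega$ is a component of $\eta$, and $i=4$ otherwise. As the weight of $\omega$ is large, $b_i^lp\,\partial_\omega\in\fv_1$ for some $l\ge k$. So we obtain all polynomials of degree less than $d_\omega$.

\emph{Low degrees, $\omega=z$.} Let $\deg p<d_z$. By Lemma~\ref{sensor}, $p-p(v_*)$ is a combination of $\Theta,m,\eta,b_3^k$ and $\eta+H$, with polynomial coefficients whose degree is bounded independently of $s$. For $l\ge k$, multiples of $b_1^l\Theta$, $b_1^lm$, $b_1^l\eta$, $b_1^lb_3^k$ and $b_4^l\eta$ have order $k$ on every $\Gamma_i$. Since $s$ is large, the first four give the required multiples of $\Theta,m,\eta,b_3^k$. The last gives those of $\eta\circ\Phi_4=\eta+H$. So we obtain $p$ modulo constants.

Modulo $\fz$, the map $\Phi_3^*$ acts on the derivatives of $U$ and $U'$ by a translation of $b_3$. This accounts for the rest of $\fk$ and of $\fz_\sigma$. The whole reduction has a bounded number of steps, each with coefficients $\tO(1)$. An error in $\eta\circ\Phi_4$ affects only the low degree step for $z$, and is removed by a Neumann series.
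\end{proof}

\subsection{The groups $G_\tau$}

Attach to each pair $(Y,i)\in\cB$ a \emph{bank} of $2s$ switches. If their first coordinates are $a_1,\dots,a_{2s}$, the \emph{output} of the bank is $\sum_{l=1}^s(a_l-a_{s+l})$. The outputs of the banks of $U$ and $U'$ are denoted by $a$ and $a'$. Let
$$G_0=G_1\times\R\times\sS^{2s|\cB|},$$
with coordinate $a_0$ on $\R$. A horizontal curve in $G_0$ drives the system \eqref{system}, to which we add $U'da_0$ and, for each bank, $Y\,d(\text{output})$. So each first-layer vector of $\fg_0$ is paired with a field of $\fl$.

Let $\fg_\tau\subset\fg_0\oplus\fl$ be the span of these pairs and of $[\fg_0,\fg_0]\oplus\fk$. It is a graded Lie algebra by Lemma~\ref{closed}. Since the switches commute with $G_1$, the subalgebra generated by the first layer contains the fields of Lemma~\ref{span}, with $\Phi_3,\Phi_4$ taken along a route. So it contains $\fk$ modulo $\partial_z$, and then also $\partial_z=[\partial_{b_1},b_1\partial_z]$. Hence $\fg_\tau$ is a Carnot algebra. It has the form required in Theorem~\ref{family}, the distinguished generator being the one dual to $c_2$.

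An element of the group $G_\tau$ is a pair $g=(g_0,\Phi_g)$, formed by the endpoint and the flow of a horizontal curve in $G_0$. Its class modulo the central subgroup $\exp\R\partial_z$ is denoted by $\bar g$.

The norm $|\cdot|_\sigma$ is the product norm of $G_0$ in the coordinates where $a_0$ is replaced by
$$a_\sigma=a_0+\sigma a.$$
In these coordinates $a_\sigma$ acts through $U'$, and each bank acts through $Y_\sigma$. Excesses of curves are always computed in $G_0$.

\section{Corners of the volume function}\label{corners}

In this section $\tau$ and $\sigma$ stay in bounded sets. Let $\kappa=n^{-P}$, where $P\ge6$ is a large constant. We use Proposition~\ref{switch} on the time interval $[0,T]$, after a dilation of ratio $\kappa^3$ for the switches of small banks and of ratio $\kappa^{-1}$ for those of large banks. The resulting curves are called \emph{tight}. Their excess is $\tO(e^{-n^2})$.

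Let $\cT$ be the set of classes $\bar g$ satisfying the following conditions.
\begin{itemize}
\item The $G_1$-component of $g_0$ lies in $\Omega_1$, we have $|a_\sigma|\le\eps$, and each switch component lies in the corresponding dilate of $\Omega$.
\item Apart from the constant term of $z$, the norm of $\Phi_g$ is at most $n^{C_1}$. Here $C_1$ is a large constant independent of $P$.
\item The polynomial map $H_g=\eta\circ\Phi_g-\eta$ has a zero $w$ with $|w-(w_*+\eps\partial_q)|\le\eps/2$.
\end{itemize}
For $\bar g\in\cT$, choose such a zero, and let $v$ be the state with this $w$ and with $\Theta=m=\eta=z=0$. Then
$$\varphi(g)=r^{-s}z(\Phi_g(v))$$
is an affine coordinate on the fibre over $\bar g$. We always rescale the trajectory issued from $v$, and the controls, by the dilation that sends $r$ to $1$. Its $w$-component then agrees with $X$ up to $\tO(\eps)$, and $\eps/3\le q\le2\eps$.

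\subsection{Quantization of the last coordinate}

\begin{proposition}\label{quant}
Consider a curve of length $\tO(1)$, with admissible $G_1$-component, that ends at a point $g$ with $\bar g\in\cT$. There is $\bar m=\tO(1)$ with $\bar m^\nu\in2^{-n_\nu-5}\Z$ such that, for every $\sigma$,
\begin{equation}\label{phi}
\varphi(g)=F_\tau(\bar m)+q^{N_1}\int b_3^k\,\big((L(\bar m)-\sigma)\,da+da_\sigma+da'\big)+\tO(\delta^k).
\end{equation}
The vector $\bar m$ depends only on $\bar g$ and on the $G_1$-component. For a reference curve it is the code of the route.
\end{proposition}

\begin{proof}
Follow the trajectory issued from $v$. Suppose that $\omega$ is not free on $\Gamma_i$, and that on $J_i$ the variables of $R_\omega$ are within $\tO(\delta)$ of $\Gamma_i$ and within $\tO(\delta^k)$ of $\Sigma_i$. Then on $J_i$ the flat fields contribute $\tO(\delta^k)$ to the variation of $\omega$. We apply this to $\eta,\zeta,m,z$ in turn. For $\eta$ and $\zeta$ the hypothesis concerns only $w$, and it holds by Lemma~\ref{shape}. Since $\eta$ vanishes at both ends of the trajectory, $\eta=\tO(\delta^k)$ on $J_1\cup J_4$.

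Fix a pair $(x,\xi)$. For $i=1,2$, an \emph{$i$-excursion} is a maximal interval on which $|x_i|>\delta$ and in which $|x_i|$ reaches $2\delta$. Excursions lie in $J_0$, and they are pairwise disjoint because $x_1x_2=O(\delta^4)$. We have $|\dot x_i|\le C|x_i|$ up to an error of integral $O(\delta^4)$. So each excursion lasts a time at least $c$, and there are $\tO(1)$ of them.

During an $i$-excursion, $\theta_i$ starts and ends within $O(\delta)$ of $\pi\Z$, and changes by $\pi\iota+O(\delta)$ with $\iota\in\{0,\pm1\}$. By \eqref{forms}, the integral of $\varpi_i$ over the excursion is $\iota+\tO(\delta^k)$. Outside the $i$-excursions, $\varpi_i$ contributes $\tO(\delta^k)$.

Let $j(t)$ be the sum of the $\iota$ over the $1$-excursions completed before $t$. Let $t$ precede $J_4$ and lie in no $1$-excursion. By \eqref{forms}, with a continuous branch of the argument,
\begin{equation}\label{phase}
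\zeta+\arg\xi=\pi\vartheta j(t)+\tO(\delta^k).
\end{equation}
On $W$ the form $x_3dx_1-x_1dx_3$ takes the value $x_1$ on $A$. So Proposition~\ref{calib} gives
\begin{equation}\label{arg}
\arg\xi=\vartheta\int_0^tx_1\,dt+\tO(\delta)=\vartheta\int_0^t(x_3dx_1-x_1dx_3)+\tO(\delta)=\pi\vartheta j(t)+\tO(\delta).
\end{equation}
Hence $\zeta=\tO(\delta)$ at these times, and $\Theta=\tO(\delta^k)$ on $J_1$.

The hypothesis of the first paragraph now holds for $m$. By \eqref{forms} and \eqref{phase}, we have $m=\tO(\delta^k)$ on $J_1$ and $m=\bar m+\tO(\delta^k)$ on $J_2\cup J_3$, where $\bar m=\sum\iota\cos(j\pi\vartheta)$, summed over the $2$-excursions. For a reference curve this is \eqref{code}.

The hypothesis then holds for $z$ on all five intervals. Since $\chi=O(\delta^k)$ outside $J_2$ and $b_3^k=O(\delta^k)$ outside $J_3$, integrating $dz$ gives \eqref{phi}.

It remains to bound $j$. A $1$-excursion with $\iota\neq0$ goes from near $x_*$ to near $-x_*$, because $x_3$ is almost nonincreasing on it. It thus contributes $-4/3+\tO(\delta)$ to $\int x_1^2dx_3$, and the remaining times contribute $\tO(\delta)$. This integral and $\int(x_3dx_1-x_1dx_3)$ agree with those of a route up to $\tO(\eps)$. So there are exactly $2n_\nu+8$ such excursions, and $j(T)=0$. Therefore $|j|\le n_\nu+4$, and Lemma~\ref{codes} gives $\bar m^\nu\in2^{-n_\nu-5}\Z$.
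\end{proof}

\subsection{Adjusting the other coordinates}

In this subsection the exponents implicit in $\tO$ do not depend on $P$. Switches are always modified with the path $a_\sigma$ kept fixed.

\begin{lemma}\label{steer}
Consider a curve with admissible $G_1$-component and flow $\Phi$. Assume that its large banks are at rest, and that $a_\sigma$ and the small banks have cost $\tO(\kappa^2)$. For the switches to be moved below, prescribe endpoints in the dilates of $\Omega$.
\begin{itemize}
\item[(i)] Suppose the small banks are at rest too. Moving them along tight curves gives flows $\Phi\circ\exp(Y_1+Y)$, where $Y_1=\tO(\kappa^4)$ has degree $-1$ and depends only on the endpoints, $Y\in\fk$, and $Y=\tO(\kappa^3)$. The class of $Y$ in $\fk/\fz_\sigma$ can be any vector of norm at most $n^{-C}\kappa^3$.
\item[(ii)] Moving the large banks along tight curves gives flows $\Phi\circ\exp(Y_1+Y)$, where $Y_1=O(1)$ has degree $-1$ and depends only on the endpoints, and $Y\in\fz_\sigma$. Let $\Lambda$ be a continuous function of these curves with $\Lambda=\int b_3^kda+O(1)$. Then $(Y\bmod\partial_z,\ \Lambda)$ can be any vector of norm at most $n^{-C}\kappa^{-1}$.
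\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi^t$ be the flow up to time $t$, and let $\Phi_i$ be its value at the beginning of $J_i$. For $(Y,i)\in\cB$, set $Y^t=(\Phi^t)^*Y_\sigma$. The derivative of $Y^t$ in $t$ is $\tO(1)$ in $L^2$. By Lemma~\ref{shape}, $\eta\circ\Phi_4=\eta+H+\tO(\kappa)$, and
$$
Y^t=Y_\sigma+\tO(\kappa)\ \text{ on }[0,T/2],\qquad Y^t=\sum_{l=0}^s\frac{b_i(t)^l}{l!}\,\Phi_i^*\partial_{b_i}^lY_\sigma+\tO(\kappa)\ \text{ on }J_i .
$$
For $i=3$ we used that the flow of $D_{c_3}$ fixes the fields concerned.

Take a tight curve with dilation ratio $\rho$ and parameter $t\in[T/2,T]$, and let $a_l$ be its first coordinate. Integration by parts gives
$$\int Y^{t'}da_l(t')=\rho\big(2Y^0-Y^T-Y^t+\tO(\kappa^{1/4})\big).$$
For $1\le l\le s$, give switch $s+l$ of the bank the parameter $t_i^*+l$, and switch $l$ the parameter $t_i^*+t_l$, with $t_l$ near $l$. By Vandermonde's determinant, the numbers
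$$y_j=\sum_{l=1}^s(\sech^jl-\sech^jt_l),\qquad j=1,\dots,s,$$
are local coordinates for $(t_l)$, ranging over a ball $|y|\le c$. The integral of $Y^t$ against the output of the bank is
\begin{equation}\label{bank}
\rho\Big(\sum_{j=1}^s\frac{y_j}{j!}\,\Phi_i^*\partial_{b_i}^jY_\sigma+\tO(\kappa^{1/4})\Big).
\end{equation}
In the same way, for the bank of $U$ we get $\int b_3^kda=\rho(y_k+\tO(\kappa^{1/4}))$.

By variation of constants, the new flow is $\Phi$ composed with the flow of $\sum Y^t\,d(\text{output})$. In case (ii) these fields commute, so the logarithm of the latter flow is the sum of the terms \eqref{bank}. In case (i) the same holds up to $\tO(\kappa^6)$. The part of degree $-1$ is $Y_1=\sum Y_\sigma\cdot\text{output}(T)$. By Lemma~\ref{closed}, the rest lies in $\fk$ in case (i) and in $\fz_\sigma$ in case (ii).

After division by $\rho$, the quantity to be prescribed is a linear function of the parameters $y$, plus a continuous error $\tO(\kappa^{1/4})$. By Lemma~\ref{span}, the linear part has a right inverse of norm $\tO(1)$. For $P$ large, Brouwer's fixed point theorem gives the result.
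\end{proof}

\begin{lemma}\label{measure}
Fix a route. Consider the curves of excess at most $\eps^{2/3}$ whose $G_1$-component is a reference curve of this route. The classes $\bar g\in\cT$ of their endpoints contain a set of measure at least $\eps^K$.
\end{lemma}

\begin{proof}
Choose $g_0$ as in the definition of $\cT$, with $G_1$-component within $\eps$ of the endpoint of the lifted route. These $g_0$ have measure at least $\kappa^C\eps^{Q_1+1}$. Take a reference curve and a linear path $a_\sigma$ with these endpoints, and apply Lemma~\ref{steer}(i) and then (ii). The excess is $\tO(\eps)$.

In the fibre over $g_0$ we reach, modulo $\exp\fz_\sigma$, a ball of radius $n^{-C}\kappa^3$. Above each of its points we reach a unit ball of $\fz_\sigma/\R\partial_z$. All these flows have norm $\tO(1)$, apart from the constant term of $z$.

The map $H_g$ is $H+\tO(\eps)$ plus the $\eta$-component of the field $Y_1+Y$ of (i). The condition $|H_g(w_*+\eps\partial_q)|\le c\eps$ restricts only the $41$ constant terms of this component, and it retains a proportion at least $c'\eps^{41}$ of the ball. By Lemma~\ref{sensor} and the inverse function theorem, it implies $\bar g\in\cT$. The set reached is analytic, hence measurable. By Fubini's theorem its measure is at least $\kappa^C\eps^{Q_1+42}\ge\eps^K$.
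\end{proof}

From now on $P$ is fixed. The next lemma describes the near tie that produces a corner.

\begin{lemma}\label{tie}
Let $\bar g\in\cT$ and $f_\sigma(g)\le f_\sigma(g_0)+\eps^{1/2}$. Assume that the vector $\bar m$ of a minimizing curve to $g$ satisfies $L(\bar m)=\sigma$. If $\bar g'=\bar g$ and $|\varphi(g')-\varphi(g)|\le\lambda\eps^{N_1}$, then
$$f_{\sigma+\lambda}(g')+f_{\sigma-\lambda}(g')\le2f_\sigma(g)+\tO(\lambda^2).$$
\end{lemma}

\begin{proof}
Each component of the minimizer has excess at most $\eps^{1/2}$. Put its large banks at rest. The resulting curve satisfies the hypotheses of Lemma~\ref{steer}. If $\Phi$ is its flow, then $\Phi_g=\Phi\circ\exp(Y_1+Y)$ with $Y\in\fz_\sigma$. By the definition of $\cT$, the class $Y\bmod\partial_z$ is bounded by a power of $n$ independent of $P$.

So by Lemma~\ref{steer}(ii) we can move the large banks along tight curves, with $\int b_3^kda=0$, so as to end at a point $g''$ over $\bar g$. Call this curve $\gamma$, and let $a^\gamma$ be the output of its bank of $U$. The cost of $\gamma$ is at most $f_\sigma(g)+\tO(e^{-n^2})$. Since $L(\bar m)=\sigma$, formula \eqref{phi} gives $\varphi(g'')=\varphi(g)+\tO(\delta^k)$.

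The costs of $\gamma$ for the two norms $|\cdot|_{\sigma\pm\lambda}$ add up to at most $2f_\sigma(g)+\tO(\lambda^2)$. Fix a sign. Replace the paths of the large banks by other tight curves, now keeping $a_{\sigma\pm\lambda}=a_\sigma\pm\lambda a^\gamma$ fixed. This changes the cost for $|\cdot|_{\sigma\pm\lambda}$ by $\tO(e^{-n^2})$.

On the trajectory issued from $v$, such a replacement affects only $z$. So the computation of \eqref{phi} remains valid for the final value $\varphi$ of $z$, whether or not the new curve ends over $\bar g$. It gives
$$
\Lambda:=\mp\frac{\varphi-\varphi(g'')}{\lambda q^{N_1}}=\int b_3^k\,da+\tO(\eps).
$$
The value $\varphi=\varphi(g')$ corresponds to $\Lambda=O(1)$. By Lemma~\ref{steer}(ii), applied with $\sigma\pm\lambda$, we can therefore end exactly at $g'$.
\end{proof}

\subsection{Isolating a code}

Write $\bar m=(\bar m^0,\bar m')\in\R\times\R^6$. By Proposition~\ref{quant}, all the vectors $\bar m$ that occur satisfy
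\begin{equation}\label{lattice}
\bar m^0\in\tfrac1{16}\eps^N\Z,\qquad\bar m'\in\tfrac1{16}\eps^{N_0}\Z^6,\qquad\bar m=\tO(1).
\end{equation}

\begin{lemma}\label{isolate}
For every $\tau_0$ and every $m_*\in\eps^{N_0}\Z^6\cap[-1,1]^6$, there is $\tau$ with $|\tau-\tau_0|\le\eps^{N-K_2}$ and the following property. If $\bar m$ and $(m^0,m_*)$ are distinct and satisfy \eqref{lattice}, then
$$|F_\tau(\bar m)-F_\tau(m^0,m_*)|\ge c\,\eps^{N_1-1/2}.$$
\end{lemma}

\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_7)$. Taking norms in $\mathbb Q(2^{1/7})$ gives $|l\cdot\gamma|\ge c|l|^{-6}$ for all nonzero $l\in\Z^7$. Consider a smooth bump function of radius $\rho$ and integral one on $\R^7/\Z^7$. By Fourier expansion, its average over a segment of direction $\gamma$ and length $t$ is $1+O(\rho^{-13}/t)$. So every such segment of length $C\rho^{-13}$ is $\rho$-dense.

Apply this with $\rho=\eps^{4N_0+1}$, and set $\theta=\eps^{N+1/2}$. We find $\tau$ in the stated range such that
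$$\tau\gamma\in\theta\,(2m_*,-1)+256\,\eps^{N-2N_0}\Z^7+O(\eps^{N_1}).$$
By \eqref{lattice},
$$F_\tau(\bar m)-F_\tau(m^0,m_*)\in-\theta|\bar m'-m_*|^2+\tfrac1{16}\eps^N\Z+\tO(\eps^{N_1}).$$
If $\bar m'\ne m_*$, then $\eps^{N_1-1/2}/256\le\theta|\bar m'-m_*|^2\le\eps^N/32$, and the claim follows. If $\bar m'=m_*$, the difference equals $\bar m^0-m^0$, which is at least $\eps^N/16$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Let $\sigma\in[0,1]$. Take $m_*^6=\eps^{N_0}$, and choose successively odd multiples $m_*^1,\dots,m_*^5$ of $\eps^{N_0}$ in $[-1,1]$ so that
$$|L(m_*)-\sigma|\le\eps^{5N_0}\le\lambda^2.$$
Replacing $\sigma$ by $L(m_*)$ changes $\nabla^2_\lambda V$ by $O(\lambda^2)$, since $V$ is Lipschitz in $\sigma$. It thus suffices to prove $\nabla_\lambda^2V(\tau,\sigma)\ge2\lambda^2/\eps$ when $\sigma=L(m_*)$ and $\tau$ is given by Lemma~\ref{isolate}.

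Let $m^0$ be one of the $\eps^{-N}$ odd multiples of $\eps^N$ in $[-1,1]$. By Lemma~\ref{codes}, $(m^0,m_*)$ is the code of a route. Let $\bar g$ lie in the set given by Lemma~\ref{measure} for this route. On the fibre over $\bar g$, set $E(\varphi)=f_\sigma(g)-f_\sigma(g_0)$ and
$$\mathcal C=\big\{\varphi\ :\ E(\varphi)\le\eps^{1/2},\ \ |\varphi-F_\tau(m^0,m_*)|\le\eps^{N_1-1/4}\big\}.$$
By \eqref{phi}, a minimizer ending at a point with $E\le\eps^{1/2}$ has $\varphi=F_\tau(\bar m)+\tO(\eps^{N_1})$. So by Lemma~\ref{isolate}, every minimizer ending in $\mathcal C$ has $\bar m=(m^0,m_*)$. In particular, $\mathcal C$ lies within $\tO(\eps^{N_1})$ of $F_\tau(m^0,m_*)$, and Lemma~\ref{tie} applies at each of its points. By the choice of $\bar g$, the set $\mathcal C$ contains a point with $E\le\eps^{2/3}$.

For $\rho\in[\frac12\eps^{1/2},\eps^{1/2}]$, let $\varphi_\rho$ be the largest point of $\mathcal C$ with $E\le\rho$. On the interval $(\varphi_\rho,\varphi_\rho+\lambda\eps^{N_1}]$ we have $E>\rho$. By Lemma~\ref{tie} and \eqref{Delta}, we also have $\Delta\ge E-\rho-\tO(\lambda^2)$ there. So a given $\varphi$ belongs to this interval only for a set of $\rho$ of measure at most $\Delta(\varphi)+\tO(\lambda^2)$. Integrating over the $\varphi$ within $\tO(\eps^{N_1})$ of $F_\tau(m^0,m_*)$, we get
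$$\int\Delta\,d\varphi\ge\tfrac12\lambda\eps^{N_1+1/2}-\tO(\lambda^2\eps^{N_1})\ge\tfrac14\lambda\eps^{N_1+1/2}.$$

These ranges of $\varphi$ are disjoint for different $m^0$, and they lie in $\{f_\sigma\le R^2\}$ for some $R=\tO(1)$. We integrate over $\bar g$, sum over $m^0$, and use \eqref{semi} and \eqref{param}:
$$
\nabla^2_\lambda V(\tau,\sigma)\ge-C\lambda^2+n^{-C}\,\eps^{-N}\,\eps^K\,\lambda\eps^{N_1+1/2}=\big(n^{-C}\eps^{-3/2}-C\big)\lambda^2 .
$$
For large $n$ this exceeds $2\lambda^2/\eps$.
\end{proof}

\appendix
\section{Appendix}

We prove the two technical results used in Section~\ref{base}.

\begin{lemma}\label{confine}
Let $\Psi\ge0$ be a polynomial of degree $4$ on $\R^p$ with $\Psi(X)\ge c|X|^4$ at infinity. Let $(X,y):[0,\ell]\to\R^p\times\R$ have speed at most one and start at $(X_0,0)$. Assume that $E:=\ell-y(\ell)\le1$ and $E\int\Psi(X)\,dy\le C'$. Then $|X|$ is bounded by a constant depending only on $\Psi$, $X_0$ and $C'$.
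\end{lemma}

\begin{proof}
We have $|\dot X|^2\le2(1-\dot y)$, so $\int|\dot X|^2\le2E$. Suppose that $\rho=\max|X|$ is large. By the Cauchy--Schwarz inequality, the curve spends a time at least $\rho^2/(8E)$ in $\{|X|\ge\rho/2\}$. Hence
$$C'\ge E\int\Psi\,dt-E\int\Psi\,(1-\dot y)\,dt\ge c\rho^6-C\rho^4,$$
which bounds $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{switch}]
Write $y=y_0$, so that $y_j=\int a^jdy$ along horizontal curves, and let $\Psi(a)=(a-1)^2(a-2)^2$. A \emph{rest} is a segment on which $a$ is constant and $y$ increases.

Consider a piecewise linear graph over $0\le y\le\kappa^{-2}$ in which $a$ passes successively through $0,1,2,1,0$. Each of the four ramps has $y$-length $\kappa^{-1}$, and the remaining length is shared equally between rests at the levels $1$ and $2$. Let $\Omega$ be the ball of radius $\kappa$ around its endpoint.

Let $g\in\Omega$, and take a minimizer to $g$, of length $\ell$, parametrized by arclength. We have $\ell-y(\ell)\le C\kappa$ and $\int\Psi\,dy\le C/\kappa$. By Lemma~\ref{confine}, $a$ is bounded. Consequently
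\begin{equation}\label{app}
\ell=\kappa^{-2}+O(\kappa),\qquad\int\dot a^2\le C\kappa,\qquad\int\Psi(a)\,dt\le C/\kappa,\qquad\int a\,dt=\tfrac32\ell+O(1/\kappa).
\end{equation}
Thus the mean square distance of $a$ to $\{1,2\}$ is $O(\kappa)$, and $a$ spends a time $\ell(\frac12+O(\kappa^{1/2}))$ within $1/4$ of each of these two values.

\emph{The minimizer is almost constant most of the time.} Since $a$ is not constant, the functions $1,a,\dots,a^4$ are linearly independent, and the endpoint map is a submersion at the minimizer. The Lagrange multiplier rule gives a polynomial $p$ of degree at most $4$ such that
$$\dot y=1-p(a),\qquad\ddot a=(1-p(a))\,p'(a),\qquad\dot a^2=p(a)(2-p(a)).$$
Let $J\supset[0,3/2]$ be the range of $a$. On $J$ we have $p\ge0$, and $\int_Jp\le\int p(a)\,dt\le C\kappa$. So $\sup_Jp\le C\kappa$, and $p\le\dot a^2\le2p$. By \eqref{app}, the interval $[\frac14,\frac12]$ is crossed in time $O(1/\kappa)$, hence $\sup_Jp\ge c\kappa^2$.

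By the equation for $\ddot a$, the function $a$ sweeps all of $J$ between two consecutive turning points. Since $\int\sqrt\Psi\,|\dot a|\le C$ by \eqref{app}, $a$ has a bounded number of monotone pieces. So the time spent in a set $D\subset J$ is at most
$$C\int_Dp^{-1/2}\,da\le\frac C\kappa\int_D\prod_i|a-a_i|^{-1/2}\,da,$$
where the $a_i$ are the complex roots of $p$ in a fixed large disc, counted with multiplicity.

If the disc $|a-1|<1/3$ contained at most one root, the time spent within $1/4$ of $1$ would be $O(1/\kappa)$, which is false. The same applies at $2$. So each of these two discs contains exactly two roots.

Set $\rho=\exp(-\kappa^{-1/2})$. The time spent at distance more than $\rho$ from all the $\mathrm{Re}\,a_i$ is at most $C\kappa^{-1}\log(1/\rho)\le C\kappa^{1/2}\ell$. The remaining times form a bounded number of intervals, on each of which $a$ varies by $O(\rho)$.

\emph{Moving the rests.} On each of these intervals, replace the curve by a rest with the same increment of $y$, followed by a segment in the direction of $a$. The length increases by $O(\rho)$, and the coordinates of the endpoint change by $O(\rho\ell)$. Append a path of length $O((\rho\ell)^{1/5})$ that returns to $g$. At constant speed, the new curve has excess at most $\exp(-\kappa^{-1/3})$.

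A rest can be split and moved to other times at which the curve has the same level. This changes neither the length nor the endpoint. The level of each rest below $3/2$ is attained before the first time, and after the last time, at which $a=3/2$. Put a fraction $2t-1$ of each such rest at the first passage through its level, and the remainder at the last passage.

Parametrize the result on $[0,1]$ with constant speed. The velocity depends continuously on $t$ in $L^1$, and $\int|da|\le C$. The rests below $3/2$, and those above $3/2$, each fill a time $\frac12+O(\kappa^{1/2})$. Their levels have mean square distance $O(\kappa)$ from $1$ and from $2$ respectively. This gives the $L^2$ estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari, U.~Boscain, On the Hausdorff volume in sub-Riemannian geometry, \emph{Calc. Var. Partial Differential Equations} 43 (2012), 355--388.

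\bibitem{BBG} D.~Barilari, U.~Boscain, J.-P.~Gauthier, On 2-step, corank 2 nilpotent sub-Riemannian metrics, arXiv:1105.5766.

\bibitem{BG} U.~Boscain, J.-P.~Gauthier, On the spherical Hausdorff measure in step 2 corank 2 sub-Riemannian geometry, arXiv:1210.2615.

\bibitem{BM} A.~Bravo-Doddoli, R.~Montgomery, Geodesics in jet space, \emph{Regul. Chaotic Dyn.} 27 (2022).

\bibitem{BLD} E.~Breuillard, E.~Le Donne, On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013); arXiv:1204.1613.

\bibitem{CP} J.~Carr, R.~L.~Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem{GJ} R.~Ghezzi, F.~Jean, Hausdorff volume in non equiregular sub-Riemannian manifolds, arXiv:1501.05342.

\bibitem{GJ2} R.~Ghezzi, F.~Jean, On measures in sub-Riemannian geometry, arXiv:1702.00241.

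\bibitem{Ku} I.~Kupka, Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds, \emph{Proc. Amer. Math. Soc.} 16 (1965).

\bibitem{LRT} A.~Lerario, L.~Rizzi, D.~Tiberio, A sub-Riemannian endpoint map with no regular values, arXiv:2609.05991.

\bibitem{LS} W.~Liu, H.~J.~Sussmann, Shortest paths for sub-Riemannian metrics on rank-two distributions, \emph{Mem. Amer. Math. Soc.} 118 (1995).

\bibitem{Ma} R.~Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, \emph{Nonlinearity} 5 (1992).

\bibitem{Mo} R.~Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, American Mathematical Society, 2002.

\end{thebibliography}

\end{document}
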